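\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\bb}{\mathsf b}
\newcommand{\mm}{\mathsf m}
\newcommand{\comm}{\medskip\noindent{\bf Comment.} }

\title{The Solvable Volatilities of the Utility Stochastic PDE:\\ a Converse to the Representation by Two SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

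\begin{abstract}
A forward utility $U(t,x)$ solves a fully nonlinear SPDE whose volatility $\gamma$ is chosen by the investor. Which choices make this equation solvable is a basic open question of the theory. We answer it for volatilities in feedback form, where $\gamma_x$ is an arbitrary smooth random function of $(x,U_x,U_{xx})$. This class contains the prescribed volatility fields, the specifications of Musiela and Zariphopoulou, and those of El Karoui and Mrad. The equation is locally solvable for all smooth initial utilities if and only if the optimal primal and dual policies do not depend on $U_{xx}$. Where they do, a generic initial utility admits no solution, even locally in time and wealth. The equation is globally solvable for all initial utilities only if it splits into the two SDEs of El Karoui and Mrad. This yields an impossibility theorem: a feedback volatility that serves all investors gives them all the same portfolio.

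The second part treats scale invariant volatilities that do respond to risk aversion. Along every solution with relative risk aversion bounded above and away from zero, the portfolio must be a Merton portfolio plus a benchmark. If the volatility is nowhere of the benchmark and market view form, the only such solutions are the power utilities.
\end{abstract}

\section*{Introduction}

Forward utilities were introduced by Musiela and Zariphopoulou \cite{MZ09} and by Henderson and Hobson \cite{HH} in order to invest without fixing a horizon; see also \v Zitkovi\'c \cite{Z}. The investor starts from today's utility $u$ and lets it evolve as a random field $U(t,x)$. Consistency with the market means that $U(t,X_t)$ is a supermartingale along every wealth process, and a martingale along an optimal one. In an It\^o market this fixes the drift of $U$ and leaves its volatility $\gamma$ free. The programme of \cite{MZspde} is therefore to choose $u$ and $\gamma$, to solve the resulting SPDE forward in time, and to read off the optimal portfolio.

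This has been carried out for two families of volatilities. The first consists of $\gamma=0$ and its transforms by a benchmark and a market view \cite{MZ09,MZ10,BRT}. There the portfolio reflects the risk aversion of the investor, but Widder's theorem confines $u$ to a small class of analytic functions. The second is due to El Karoui and Mrad \cite{EKM}. If
\[
\gamma_x(t,x)=-U_{xx}(t,x)\,\sigma(t,x)-U_x(t,x)\,\eta_t+\nu\big(t,U_x(t,x)\big),
\]
where $\eta$ is the risk premium, then the SPDE is solved by composing the flows of two scalar SDEs; see also \cite{NZ}. There every smooth $u$ is allowed, but the optimal portfolio is the input $\sigma$, whatever $u$ may be. Nadtochiy and Tehranchi \cite{NT} pointed out this drawback. A different line of work looks for solutions that are functions of a Markov factor \cite{NT,SSZ,LZ,ASS}, in which case the volatility is an output.

Is there a volatility that combines the advantages of the two families? More generally, which volatilities make the SPDE solvable? The latter question is stated as open in \cite[Section 1.3]{NT} and in the introductions of \cite{SSZ} and \cite{ASS}. We answer both questions for \emph{volatility rules}
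\[
\gamma_x(t,x)=G\big(t,\omega,x,U_x(t,x),U_{xx}(t,x)\big),
\]
where $G$ is any adapted field that is right-continuous in time and smooth in its last three arguments. Both families above are of this form, and so is every smooth field $\gamma$ prescribed in advance.

Our main result, Theorem \ref{main}, is a converse to the construction of \cite{EKM}. \emph{A rule is locally solvable for all initial utilities exactly when its optimal policies ignore $U_{xx}$. It is globally solvable for all initial utilities only if it has the El Karoui--Mrad form.} Hence the drawback observed in \cite{NT} cannot be removed by a better choice of rule (Corollary \ref{nogo}). The failure of solvability is severe. If the policies depend on $U_{xx}$ at some point, then the existence of a solution near that point, for an arbitrarily short random time, forces $u$ to be $C^\infty$ there. Even among smooth utilities it can occur only on a meagre set (Theorem \ref{thin}). So the restriction on $u$ that Widder's theorem reveals for $\gamma=0$ has a counterpart for every rule that responds to risk aversion.

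In the second part we turn to such rules, in a market with constant coefficients, and assume that they do not depend on the units of wealth and of utility. Theorem \ref{merton} shows that a solution whose relative risk aversion is bounded above and away from zero has a volatility of the benchmark and market view form. For a rule that is nowhere of this form, it determines all such solutions: they are the power utilities. In this way both known families are characterized by solvability alone.

The proofs start from an identity (Lemma \ref{defect}): for every rule, the stochastic parabolicity form of Krylov and Rozovskii \cite{KR} is minus a sum of squares. Deducing hyperbolicity from solvability is in the spirit of the Lax--Mizohata theorem \cite{L,M}, and our energy estimate is of the kind used for backward SPDEs \cite{Zh}. A difficulty is that the solution is known only up to a stopping time, at which nothing controls its high derivatives. We handle this by weighting the energy with the conditional probability of survival. We also use Kunita's stochastic characteristics \cite{K}, and test functions transported by the noise as in Lions, Perthame and Souganidis \cite{LPS}.

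Section \ref{s1} introduces rules and their Cauchy problem. Section \ref{s2} proves that solvability forces regularity. The classification is in Section \ref{s3}, and scale invariant rules are studied in Section \ref{s4}. Section \ref{s5} contains examples and says what is left open.

\section{Utility SPDE and Volatility Rules}\label{s1}

\subsection{The market and the utility SPDE}

We work on a filtered probability space satisfying the usual conditions, with an $n$-dimensional Brownian motion $W$. As in \cite{EKM}, the market is given by a short rate $r_t$, a family of subspaces $\cR_t\subset\R^n$, and a risk premium $\eta_t\in\cR_t$, all progressive. Wealth processes are positive and satisfy
\[
dX_t=r_tX_t\,dt+\sigma_t\cdot(dW_t+\eta_t\,dt),\qquad \sigma_t\in\cR_t .
\]
We call $\sigma$ the portfolio. The projections of a vector $a$ on $\cR_t$ and on $\cR_t^\perp$ are written $a^\cR$ and $a^\perp$. The utility SPDE of \cite{MZspde,EKM} is
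\begin{equation}\label{USPDE}
dU=\Big(-r_t\,xU_x+\frac{|U_x\eta_t+\gamma_x^\cR|^2}{2U_{xx}}\Big)dt+\gamma\cdot dW_t ,
\qquad U_x>0,\quad U_{xx}<0 .
\end{equation}
The optimal portfolio is $-(U_x\eta_t+\gamma_x^\cR)/U_{xx}$. The optimal dual policy, that is the unspanned part of the diffusion coefficient of the optimal state price density, is $\gamma_x^\perp$. Only $\gamma_x$ matters here. The remaining freedom in $\gamma$ adds to $U$ a local martingale that does not depend on $x$.

\subsection{Volatility rules}

Let $J=(0,\infty)^2\times(-\infty,0)$. A point $j=(x,y,q)$ of $J$ stands for $(x,U_x,U_{xx})$. We put $J_N=[1/N,N]^2\times[-N,-1/N]$.

\begin{df}[Volatility rule]\label{rule}
A volatility rule is a progressive field $G(t,j)\in\R^n$, $t\ge0$, $j\in J$, which almost surely has the following properties. It is $C^\infty$ in $j$ and right-continuous in $t$. The field and each of its derivatives in $j$ are bounded on compact subsets of $\R_+\times J$.
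\end{df}

The bounds may be random. We assume throughout that $r$, $\eta$ and the projection on $\cR_t$ have right-continuous, locally bounded paths. By Ascoli's theorem, the derivatives of $G$ are right-continuous in $t$, locally uniformly in $j$.

Giving a rule is the same as giving its two feedback policies
\[
\sigma(t,j)=-\frac{y\eta_t+G^\cR(t,j)}{q}\in\cR_t,\qquad \nu(t,j)=G^\perp(t,j)\in\cR_t^\perp .
\]
In terms of these, the rule and the drift in \eqref{USPDE} are
\begin{equation}\label{GB}
G=-q\sigma-y\eta_t+\nu,\qquad B=-r_t\,xy+\tfrac12 q|\sigma|^2 .
\end{equation}
Let $V=U_x$ be the marginal utility. For a field $F(t,j)$ we write $\bar F(t,x)=F(t,x,V(t,x),V_x(t,x))$, and $\bar F_q$ denotes the bar of $F_q$. When $\gamma_x=\bar G$, differentiating \eqref{USPDE} gives
\begin{equation}\label{SPDE}
dV(t,x)=\partial_x\bar B(t,x)\,dt+\bar G(t,x)\cdot dW_t .
\end{equation}
Conversely, integrating \eqref{SPDE} in $x$ gives back \eqref{USPDE}.

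\begin{lem}[The defect of a rule]\label{defect}
For every rule,
\begin{equation}\label{D}
D:=|G_q|^2-2B_q=q^2|\sigma_q|^2+|\nu_q|^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{GB}, $G_q=-(\sigma+q\sigma_q)+\nu_q$ is an orthogonal decomposition, and $2B_q=|\sigma|^2+2q\,\sigma\cdot\sigma_q$. Expanding $|G_q|^2$ gives \eqref{D}.
\end{proof}

\comm Stochastic parabolicity of \eqref{SPDE} would mean $D<0$. No rule achieves this. The best possible case is $D\equiv0$, and it occurs exactly when neither policy depends on $q$.

\subsection{The Cauchy problem}

We use $C^3$ utilities, as in the main theorem of \cite{EKM}. We impose no integrability, growth or boundary condition on solutions. Our non-existence results therefore apply a fortiori to more demanding notions of consistency.

\begin{df}[Solutions]
Let $s\ge0$, and let $u$ be a deterministic $C^3$ function on $(0,\infty)$ with $u_x>0$ and $u_{xx}<0$.

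{\rm (i)} A local solution from $(s,u)$ on an open interval $I\subset(0,\infty)$ is an adapted field $V$ on $[s,\tau]\times I$, where $\tau>s$ is a stopping time, with the following properties. The fields $V$, $V_x$, $V_{xx}$ are continuous in $(t,x)$, with $V>0$ and $V_x<0$. Moreover $V(s,\cdot)=u_x$ on $I$, and \eqref{SPDE} holds for each $x\in I$.

{\rm (ii)} The solution is global if $I=(0,\infty)$ and the time interval is $[s,\infty)$.
\end{df}

Let $\cU$ be the set of $C^\infty$ functions $u$ on $(0,\infty)$ with $u_x>0$, $u_{xx}<0$, $u_x(0+)=\infty$ and $u_x(\infty)=0$. We give it the topology of locally uniform convergence of all derivatives. It is a $G_\delta$ subset of the Fr\'echet space $C^\infty(0,\infty)$, and hence a Baire space.

\begin{df}[Solvable rules]
A rule is \emph{locally solvable} if, for all $s\ge0$, $u\in\cU$ and $x_0>0$, there is a local solution from $(s,u)$ on a neighbourhood of $x_0$. It is \emph{globally solvable} if there is a global solution from every $(s,u)\in\R_+\times\cU$.
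\end{df}

\section{Regularity Forced by Solvability}\label{s2}

\subsection{A backward energy estimate}

We use the Gagliardo--Nirenberg--Moser inequality on a compact interval $I$ (see \cite[Chapter 13, Section 3]{T}). If $k_1+\dots+k_l\le k$ and $\|f\|_\infty\le N$, then
\begin{equation}\label{moser}
\big\|\partial^{k_1}f\cdots\partial^{k_l}f\big\|_{L^2(I)}\le C(k,l,N,I)\,\big(1+\|f\|_{H^k(I)}\big).
\end{equation}

\begin{pp}\label{energy}
Let $V$ be a local solution from $(s,u)$ on a neighbourhood of a compact interval $I$. Let $\tau\ge s$ be a stopping time not exceeding its lifetime. Assume that there are constants $N$ and $(K_k)_{k\ge0}$ such that, for $s\le t<\tau$ and $x\in I$,
\begin{gather}
(x,V,V_x)\in J_N,\qquad |V_{xx}|\le N,\qquad \bar D\ge 1/N,\label{h1}\\
\sup_{j\in J_N}\big(|\partial_j^\alpha B(t,j)|+|\partial_j^\alpha G(t,j)|\big)\le K_{|\alpha|}\quad\text{for every multi-index }\alpha .\label{h2}
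\end{gather}
Fix $T>s$ and put $\chi_t=\PP(\tau>T\,|\,\F_t)$. Then for every $m\ge2$, every compact interval $I'$ in the interior of $I$, and every $T'\in(s,T)$,
\begin{equation}\label{est}
\PP(\tau>T)^2\,\|u_x\|^2_{H^m(I')}+\E\int_s^{T'}\chi_t^2\,\|V(t)\|^2_{H^{m+1}(I')}\,dt\le C .
\end{equation}
The constant $C$ depends only on $m,I,I',s,T,T',N$ and $(K_k)$.
\end{pp}

\begin{proof}
We take $\chi$ c\`adl\`ag. It vanishes on $[\tau,T]$. We argue by induction on $m\ge2$, with the hypothesis that
\begin{equation}\label{Hm}
\E\int_s^{T'}\chi_t^2S_t^2\,dt\le C,\qquad S_t:=1+\|V(t)\|_{H^m(I')},
\end{equation}
for all $I'$ and $T'$. For $m=2$ this follows from \eqref{h1}. We deduce from \eqref{Hm} the estimate \eqref{est} with any $T''\in(s,T')$ and any compact interval $I''$ in the interior of $I'$. This also gives \eqref{Hm} at order $m+1$.

Let $0\le\zeta\le1$ be a smooth cutoff, equal to $1$ on $I''$ and supported in the interior of $I'$. Let $\varrho_\varepsilon$ be a standard mollifier with $\varepsilon$ small, and put $w=\partial_x^m(V*\varrho_\varepsilon)$. Below, $\|\cdot\|$ is the $L^2$ norm on the support of $\zeta$, and constants do not depend on $\varepsilon$.

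\smallskip
(i) {\sc The equation for $w$.} Let $t<\tau$ with $S_t<\infty$, and let $F$ be $B$ or a component of $G$. By the chain rule,
\[
\partial_x^{m-1}\bar F=\bar F_q\,\partial_x^mV+\mathsf r ,
\]
where $\mathsf r$ involves derivatives of $V$ of order at most $m-1$. The derivative $\partial_x\mathsf r$ is a finite sum of terms $a\prod_i\partial_x^{k_i}V_{xx}$, with $a$ bounded and $\sum_i k_i\le m-2$. By \eqref{moser}, $\|\partial_x\mathsf r\|_{L^2(I')}\le CS_t$.

The function $\bar F_q$ is Lipschitz in $x$, by \eqref{h1} and \eqref{h2}. Moreover
\[
\big(\partial_x(\bar F_q\,\partial_x^mV)*\varrho_\varepsilon-\bar F_q\,w_x\big)(x)
=\int\varrho_\varepsilon'(x-z)\big(\bar F_q(z)-\bar F_q(x)\big)\,\partial_x^mV(z)\,dz .
\]
Since $\int|z\varrho_\varepsilon'(z)|\,dz$ does not depend on $\varepsilon$, the right side has norm at most $CS_t$. Mollifying and differentiating \eqref{SPDE}, we get on the support of $\zeta$
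\begin{equation}\label{eqw}
dw=\partial_x(\bar B_q\,w_x+f)\,dt+(\bar G_q\,w_x+g)\cdot dW_t,\qquad \|w\|+\|f\|+\|g\|\le CS_t .
\end{equation}

(ii) {\sc The energy.} Let $\cE=\int\zeta^2w^2dx$, stopped at $\tau$. Then $d\cE=\bb\,dt+\mm\cdot dW_t$. For fixed $\varepsilon$, the processes $\cE$, $\bb$, $\mm$ are bounded, because $w$ and its characteristics are mollified derivatives of bounded functions. Before $\tau$, \eqref{eqw} and Lemma \ref{defect} give
\begin{align*}
\bb&=-2\int(\zeta^2w)_x(\bar B_qw_x+f)+\int\zeta^2|\bar G_qw_x+g|^2\\
&\ge\int\zeta^2\bar D\,w_x^2-CS_t\|\zeta w_x\|-CS_t^2\ \ge\ \frac1{2N}\|\zeta w_x\|^2-CS_t^2 .
\end{align*}
In $\mm$, the term of highest order integrates by parts:
\[
\mm=-\int\partial_x(\zeta^2\bar G_q)\,w^2+2\int\zeta^2wg,\qquad\text{so that}\qquad|\mm|\le C\,\cE^{1/2}S_t .
\]

(iii) {\sc The weight.} Write $d\langle\chi,W\rangle_t=Z_t\,dt$. Then $d[\chi]_t\ge|Z_t|^2dt$, by the Kunita--Watanabe decomposition of $\chi$. Up to the differential of a true martingale,
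\[
d(\chi^2\cE)=\chi^2\bb\,dt+2\chi\,Z\cdot\mm\,dt+\cE\,d[\chi].
\]
The last term absorbs the second one, since
\[
\cE|Z|^2+2\chi\,Z\cdot\mm\ge\cE|Z|^2-2C\chi|Z|\cE^{1/2}S\ge-C^2\chi^2S^2 .
\]
Hence, for $t\le T'$,
\[
\E[\chi_s^2]\,\cE_s+\frac1{2N}\,\E\int_s^t\chi^2\|\zeta w_x\|^2\le\E[\chi_t^2\cE_t]+C\,\E\int_s^{T'}\chi^2S^2 .
\]
Average this over $t\in[T'',T']$. Since $\chi_t^2\cE_t\le C\chi_t^2S_t^2$, the right side is then bounded by \eqref{Hm}. Also $\E[\chi_s^2]\ge\PP(\tau>T)^2$. Letting $\varepsilon\to0$ and using Fatou's lemma, we obtain the required bounds on $\partial_x^mu_x$ and $\partial_x^{m+1}V$. The lower derivatives are controlled by interpolation with \eqref{h1}.
\end{proof}

\subsection{Admissible initial utilities}

Fix $s\ge0$. We call $x_0$ a \emph{parabolic point} of $u$ if
\[
\PP\big(D(s,x_0,u_x(x_0),u_{xx}(x_0))>0\big)>0 .
\]
At such a point, one of the policies responds to a change in the risk aversion of $u$.

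\begin{theo}\label{thin}
Let $G$ be any rule.

{\rm (i)} {\sc Regularity.} If a $C^3$ utility $u$ admits a local solution near one of its parabolic points, then $u$ is $C^\infty$ near that point.

{\rm (ii)} {\sc Generic non-existence.} The utilities $u\in\cU$ that admit a local solution near at least one of their parabolic points form a meagre subset of $\cU$.
\end{theo}

\begin{proof}
For each integer $N\ge2$, choose constants $(K^N_k)_{k\ge0}$ such that \eqref{h2} holds on all of $[s,s+1]$ with probability at least $1-1/N$. This is possible by allowing an exceptional probability $2^{-k-1}/N$ at order $k$. The choice depends on the rule and the market, but not on $u$.

For a compact interval $I$ with rational endpoints, let $\mathcal A_{I,N}$ be the set of $C^3$ utilities $u$ with the following property. There is a local solution from $(s,u)$ near $I$ which, with probability at least $2/N$, is defined and satisfies \eqref{h1} on $[s,s+1/N]\times I$.

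For $u\in\mathcal A_{I,N}$, let $\tau$ be the first time at which the solution ends or \eqref{h1} or \eqref{h2} fails. It is a stopping time by the d\'ebut theorem. With $T=s+1/(2N)$ we have $\PP(\tau>T)\ge1/N$. Proposition \ref{energy} shows that
\begin{equation}\label{bdd}
\mathcal A_{I,N}\text{ has bounded derivatives of every positive order on each compact subset of the interior of }I.
\end{equation}

Now let $u$ admit a local solution near a parabolic point $x_0$. The field $D$ is right-continuous in $t$, locally uniformly in $j$, and $V,V_x,V_{xx}$ are continuous. So, on an event of positive probability, \eqref{h1} holds for some $N$ near $(s,x_0)$. There are countably many pairs $(I,N)$, and the conditions weaken as $N$ increases. Therefore $u\in\mathcal A_{I,N}$ for some $N$ and some $I$ with $x_0$ in its interior. This proves (i).

For (ii), it remains to see that $\mathcal A_{I,N}\cap\cU$ is nowhere dense. Its closure satisfies the bounds \eqref{bdd}. A basic neighbourhood of a point $u\in\cU$ constrains only the derivatives up to some order $k\ge2$. Take $\varphi\not\equiv0$ smooth and supported in the interior of $I$. For large $\lambda$, the function $u+\lambda^{-k-1}\varphi(x)\sin(\lambda x)$ lies in this neighbourhood. Its derivative of order $k+2$ is unbounded as $\lambda\to\infty$. So the closure has empty interior.
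\end{proof}

\section{Solvable Rules and Characteristic SDEs}\label{s3}

\subsection{Rules without defect}

In this subsection $\sigma$ and $\nu$ do not depend on $q$. We associate with the rule the planar system
\begin{equation}\label{char}
\left\{
\begin{aligned}
dX_t&=r_tX_t\,dt+\sigma(t,X_t,Y_t)\cdot(dW_t+\eta_t\,dt),\\
dY_t&=-r_tY_t\,dt+\big(\nu(t,X_t,Y_t)-Y_t\eta_t\big)\cdot dW_t .
\end{aligned}
\right.
\end{equation}
We use the following facts from \cite[Sections 3.3, 3.4, 4.6 and 4.7]{K}. An SDE with locally Lipschitz progressive coefficients has a unique maximal solution. Suppose that its coefficients are regular in the sense of Definition \ref{rule}, and are truncated smoothly outside a compact set. Then its solutions form a flow of diffeomorphisms, all derivatives in the initial point are jointly continuous, and the equation may be differentiated term by term.

We also use the It\^o--Ventzel formula, for a $C^2$ field whose drift is continuous in $x$ and whose diffusion coefficient is $C^1$ in $x$, all with locally bounded norms \cite[Section 1.4]{R}.

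\begin{lem}\label{ongraph}
Let $V$ be a global solution from $(s,u)$. Let $(X,Y)$ be the maximal solution of \eqref{char} in $(0,\infty)^2$ starting from $(z,u_x(z))$ at time $s$. Then $Y_t=V(t,X_t)$ throughout its lifetime.
\end{lem}

\begin{proof}
Let $\hat X$ be the maximal solution of $d\hat X=r\hat X\,dt+\bar\sigma(t,\hat X)\cdot(dW+\eta\,dt)$ with $\hat X_s=z$. By the It\^o--Ventzel formula, $V(t,\hat X_t)$ has diffusion coefficient $\bar G+V_x\bar\sigma=\bar\nu-V\eta$, and drift
\[
\partial_x\bar B+V_x(rx+\bar\sigma\cdot\eta)+\tfrac12V_{xx}|\bar\sigma|^2+\bar\sigma\cdot\partial_x\bar G ,
\]
both evaluated at $\hat X_t$. Since $\partial_x\bar\nu$ is orthogonal to $\bar\sigma$, \eqref{GB} gives
\begin{align*}
\partial_x\bar B&=-r(V+xV_x)+\tfrac12V_{xx}|\bar\sigma|^2+V_x\,\bar\sigma\cdot\partial_x\bar\sigma,\\
\bar\sigma\cdot\partial_x\bar G&=-V_{xx}|\bar\sigma|^2-V_x\,\bar\sigma\cdot\partial_x\bar\sigma-V_x\,\bar\sigma\cdot\eta .
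\end{align*}
So the drift is $-rV$, and $(\hat X,V(\cdot,\hat X))$ solves \eqref{char}. By uniqueness it equals $(X,Y)$ as long as both exist. In particular $\hat X$ cannot explode before $(X,Y)$ does.
\end{proof}

\begin{lem}\label{graph}
Let $u\in\cU$, let $\Lambda\subset(0,\infty)$ be a compact interval, and let $I$ be an open interval. For $z\in\Lambda$, let $(X_t(z),Y_t(z))$ solve \eqref{char} from $(z,u_x(z))$ at time $s$. Assume that, on $[s,\tau]$ with $\tau>s$, these solutions stay in a fixed compact subset of $(0,\infty)^2$, and that $\partial_zX>0$, $\partial_zY<0$ and $I\subset X_t(\Lambda)$. Then $V(t,x)=Y_t(X_t^{-1}(x))$ is a local solution on $I$.
\end{lem}

\begin{proof}
The field $V$ is adapted, positive and smooth in $x$, with continuous derivatives and $V_x<0$. For $\varphi\in C_c^\infty(I)$,
\[
\int V\varphi\,dx=\int_\Lambda Y\,\varphi(X)\,\partial_zX\,dz .
\]
Apply It\^o's formula to a primitive of $\varphi$ at $X$, and differentiate in $z$. This gives
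\[
d\big(\varphi(X)\partial_zX\big)=\partial_z\Big[\varphi(X)(rX+\sigma\cdot\eta)+\tfrac12\varphi'(X)|\sigma|^2\Big]dt+\partial_z\big[\varphi(X)\sigma\big]\cdot dW .
\]
Now use the product rule, integrate by parts in $z$, and return to the variable $x$. The diffusion coefficient of $\int V\varphi$ is $\int\varphi\,(-V_x\bar\sigma+\bar\nu-V\eta)=\int\varphi\,\bar G$. Its drift is
\[
-\int V_x\Big[\varphi\,(rx+\bar\sigma\cdot\eta)+\tfrac12\varphi'|\bar\sigma|^2\Big]-\int\varphi\,rV-\int\varphi\,\bar\sigma\cdot\partial_x(\bar\nu-V\eta).
\]
The terms containing $\eta$ cancel, and $\bar\sigma\cdot\partial_x\bar\nu=0$. What remains is $\int\varphi\,\partial_x\bar B$. Letting $\varphi$ tend to a Dirac mass gives \eqref{SPDE}.
\end{proof}

\subsection{Main result: classification of the solvable rules}

\begin{theo}[Main theorem]\label{main}
Let $G$ be a volatility rule, with policies $\sigma$ and $\nu$.

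{\rm (i)} {\sc Local solvability.} The rule is locally solvable if and only if, almost surely, $\sigma$ and $\nu$ do not depend on $q$.

{\rm (ii)} {\sc Global solvability.} If the rule is globally solvable then, almost surely, $\sigma$ depends only on $(t,x)$ and $\nu$ only on $(t,y)$. That is,
\begin{equation}\label{EKMform}
G(t,x,y,q)=-q\,\sigma(t,x)-y\,\eta_t+\nu(t,y),
\end{equation}
and \eqref{char} splits into two scalar SDEs.

{\rm (iii)} {\sc Converse.} Let $G$ have the form \eqref{EKMform}, with $\sigma(t,x)/x$ and $\nu(t,y)/y$ almost surely bounded on $[0,T]\times(0,\infty)$ for every $T$. Then $G$ is globally solvable. The global solution from $(s,u)$ is unique, and equals
\begin{equation}\label{repr}
V(t,x)=Y_t\big(u_x(X_t^{-1}(x))\big),
\end{equation}
where $X$ and $Y$ are the flows of the two SDEs started at time $s$.
\end{theo}

\comm Part (iii) is, up to the form of the hypotheses, the construction of \cite{EKM}; we include the short proof. The new assertions are (i) and (ii). Under \eqref{EKMform}, the growth condition in (iii) needs to be checked only at the points $(x,1/x,-1/x^2)$. So, among the rules that give bounded proportions $\sigma/x$ and $\nu/y$ to the logarithmic investor, global solvability is \emph{equivalent} to \eqref{EKMform}.

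\begin{proof}
(i) Suppose that the rule is locally solvable, and that $\PP(D(s,j_0)>0)>0$ for some $s$ and some $j_0=(x_0,y_0,q_0)$. By Fatou's lemma, the same holds for all $j$ near $j_0$. So $x_0$ is a parabolic point of every $u$ in a nonempty open subset of $\cU$. By Theorem \ref{thin}(ii) this subset is meagre, which contradicts Baire's theorem. Hence $D(s,j)=0$ almost surely, for each $(s,j)$. By right-continuity in $s$ and continuity in $j$, almost surely $D\equiv0$. Lemma \ref{defect} gives $\sigma_q\equiv0$ and $\nu_q\equiv0$.

Conversely, let the policies be independent of $q$, and fix $s$, $u$, $x_0$. Put $\Lambda=[x_0/2,2x_0]$ and $I=(3x_0/4,3x_0/2)$. Truncate \eqref{char} outside a compact box whose interior contains the graph of $u_x$ over $\Lambda$. Let $\tau$ be the first time at which, for some $z\in\Lambda$, one of the following occurs:
\begin{itemize}
\item $(X_t(z),Y_t(z))$ reaches the boundary of the box;
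\item $\partial_zX_t(z)=1/2$, or $\partial_zY_t(z)=u_{xx}(z)/2$;
\item $z$ is an endpoint of $\Lambda$ and $X_t(z)$ belongs to the closure of $I$.
\end{itemize}
By continuity $\tau>s$, and Lemma \ref{graph} applies.

\smallskip
(ii) By (i), the policies do not depend on $q$. We need an elementary fact. Let $\Delta_t=\int_s^t\alpha+\int_s^t\beta\cdot dW$, with $\alpha$ and $\beta$ locally bounded and $\beta$ right-continuous at $s$. If $\Delta$ has a fixed sign up to a stopping time $\theta>s$, then $\beta_s=0$ almost surely. Indeed,
\[
h^{-1/2}\big(\Delta_{s+h}-\beta_s\cdot(W_{s+h}-W_s)\big)\to0\quad\text{in probability as }h\downarrow0,
\]
and, given $\F_s$, the variable $h^{-1/2}\beta_s\cdot(W_{s+h}-W_s)$ is centred Gaussian with variance $|\beta_s|^2$.

Fix $s$, $x_0$ and $y_1<y_0$. Truncate \eqref{char} outside a compact box containing $(x_0,y_0)$ and $(x_0,y_1)$ in its interior. Denote by $(X^0,Y^0)$, $(X^1,Y^1)$ and $(X^{1,k},Y^{1,k})$ the solutions starting at time $s$ from $(x_0,y_0)$, $(x_0,y_1)$ and $(x_0+1/k,y_1)$. The first and third points lie on the graph of $u^k_x$ for some $u^k\in\cU$. Let $V^k$ be a global solution from $(s,u^k)$. By Lemma \ref{ongraph}, both trajectories stay on the graph of the decreasing function $V^k(t,\cdot)$ while they remain in the box. During that time,
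\[
(X^{1,k}_t-X^0_t)(Y^{1,k}_t-Y^0_t)\le0 .
\]
Let $\theta>s$ be the first time at which $Y^0=Y^1$, or one of $(X^0,Y^0)$, $(X^1,Y^1)$ reaches the boundary of the box. Letting $k\to\infty$ and using the continuity of the flow, we get $X^1_t-X^0_t\ge0$ on $[s,\theta)$. This difference vanishes at time $s$. By the elementary fact, $\sigma(s,x_0,y_1)=\sigma(s,x_0,y_0)$ almost surely.

Next take $x_1>x_0$, and repeat the argument with the points $(x_0,y_0)$, $(x_1,y_0)$ and $(x_1,y_0-1/k)$. It gives $Y^1_t-Y^0_t\le0$ for small $t-s$. Hence $\nu(s,x_1,y_0)=\nu(s,x_0,y_0)$ almost surely. Taking rational parameters and using the regularity of the rule, we obtain \eqref{EKMform}.

\smallskip
(iii) By stopping, we may assume that $r$, $\eta$, $\sigma/x$ and $\nu/y$ are bounded by a constant. Then $\log X$ has bounded characteristics. So no solution explodes, and $\sup_{s\le t\le T}|\log(X_t(x)/x)|$ is bounded in $L^2$, uniformly in $x$. The solutions starting from $1/k$ and $k$ confine all the intermediate ones. By truncation, $X_t$ is therefore smooth on $(0,\infty)$ with positive derivative. The $L^2$ bound and monotonicity give $X_t(0+)=0$ and $X_t(\infty)=\infty$, locally uniformly in $t$. The same holds for $Y$.

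Lemma \ref{graph}, applied with $\Lambda=[1/k,k]$ and stopping times tending to infinity, shows that \eqref{repr} is a global solution. By Lemma \ref{ongraph}, any global solution satisfies $V(t,X_t(z))=Y_t(u_x(z))$ for all $z$. So it is given by \eqref{repr}.
\end{proof}

\subsection{Consequences for portfolio choice}

A rule is \emph{independent of the unit of utility} if $G(t,x,cy,cq)=c\,G(t,x,y,q)$ for all $c>0$. This is natural, since $u$ and $cu$ represent the same preferences.

\begin{cor}[Impossibility]\label{nogo}
Suppose that a rule is globally solvable, or that it is locally solvable and independent of the unit of utility. Then the optimal portfolio is a field $\sigma(t,x)$ that is the same for all initial utilities.
\end{cor}

\begin{proof}
The first case is Theorem \ref{main}(ii). In the second case, $\sigma(t,x,cy,cq)=\sigma(t,x,y,q)$, and $\sigma$ does not depend on $q$. So it does not depend on $y$ either.
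\end{proof}

\begin{cor}[Prescribed volatility fields]
Let $\gamma(t,x)$ be a given field such that $\gamma_x$ is a rule, and suppose that $\PP(\eta_0\ne0)>0$. Consider the $u\in\cU$ for which \eqref{SPDE} has a solution from $(0,u)$ on $(0,\infty)$, up to some positive stopping time. These form a meagre subset of $\cU$.
\end{cor}

\begin{proof}
Here $\nu_q=0$ and $q\sigma_q=-\sigma$, so $D=|\sigma|^2$. If $u$ has no parabolic point, then $u_x(x)\eta_0+\gamma_x^\cR(0,x)=0$ almost surely, for every $x$. This determines $u_x$, so such $u$ form a nowhere dense set. Theorem \ref{thin}(ii) covers all other $u$.
\end{proof}

\section{Scale Invariant Rules and Merton Portfolios}\label{s4}

A rule with positive defect can serve only special initial utilities. We now study which ones, for a natural class of rules.

In this section $r$, $\eta$ and $\cR$ are constant. The rule is deterministic, autonomous, and independent of the units of both wealth and utility. The policies are then functions of the relative risk aversion $\rho=-xq/y$:
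\begin{equation}\label{scale}
\sigma=x\,\kappa(\rho),\qquad \nu=y\,\lambda(\rho),\qquad G=y\,g(\rho),\qquad g(\rho):=\rho\,\kappa(\rho)-\eta+\lambda(\rho).
\end{equation}
Here $\kappa:(0,\infty)\to\cR$ and $\lambda:(0,\infty)\to\cR^\perp$ are arbitrary smooth maps. The case $\gamma=0$ is $\kappa=\eta/\rho$, $\lambda=0$. Put
\[
b=\tfrac12\rho|\kappa|^2,\qquad F=(1-\rho)(r+b)+\tfrac12|g|^2,\qquad a=\tfrac12|g'|^2-b'=\tfrac12\big(\rho^2|\kappa'|^2+|\lambda'|^2\big).
\]
Then $B=-xy(r+b)$ and $D=2x^2a$.

\begin{theo}\label{merton}
Let $K\ge1$ be a constant, and assume that $(\kappa',\lambda')$ does not vanish on $[1/K,K]$. Let $V=U_x$ be a global solution from $(0,u)$ whose relative risk aversion $-xV_x/V$ takes its values in $[1/K,K]$.

{\rm (i)} {\sc Benchmark and market view form.} Almost surely, for every $t$, the map $g$ is affine on the range of the relative risk aversion at time $t$. So there are vectors $\phi_t$ and $\delta_t$, not depending on $x$, such that
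\[
\gamma_x=\partial_x\big(\phi_t\,U-\delta_t\,xU_x\big),\qquad
\bar\sigma=-\frac{U_x}{U_{xx}}\,(\eta+\phi_t-\delta_t)^\cR+x\,\delta_t^\cR .
\]

{\rm (ii)} {\sc Rigidity.} If $g$ is affine on no nontrivial subinterval of $[1/K,K]$, then for some $c>0$ and $\rho_0\in[1/K,K]$,
\begin{equation}\label{power}
V(t,x)=c\,x^{-\rho_0}\exp\big(g(\rho_0)\cdot W_t-F(\rho_0)\,t\big).
\end{equation}
Conversely, \eqref{power} is always a global solution.
\end{theo}

\comm The portfolio in (i) is a Merton portfolio, proportional to risk tolerance, plus a benchmark proportional to wealth. By (ii), an innocent looking rule such as $\kappa=\eta/(1+\rho)$, $\lambda=0$, with $\eta\neq0$, has no solution in this class other than the power and logarithmic utilities.

\begin{proof}
The idea is that the noise drives a nonlinear conservation law, which creates shocks unless its flux $g$ is affine. We first show that the drift is too weak to prevent them. Constants below are deterministic.

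\smallskip
{\sc Step 1: the equation for risk aversion.} On compact wealth intervals, $\bar D$ is bounded below by a positive constant. Apply Proposition \ref{energy}, with $\tau$ the first time at which \eqref{h1} fails. As $N\to\infty$ we have $\PP(\tau>T)\to1$. On $\{\tau>T\}$ the nonnegative martingale $\chi$ ends at $1$, so its path is bounded away from $0$. Thus $V\in L^2_{loc}(dt;H^m_{loc})$ almost surely, for every $m$. By \eqref{moser}, the same holds for smooth functions of $(x,V,V_x)$, and for products of their derivatives. This justifies the differentiations and the uses of It\^o's formula below.

Put $\xi=\log x$, $\ell=\log V$ and $\rho(t,\xi)=-\ell_\xi$. Equation \eqref{SPDE} becomes
\begin{equation}\label{ell}
d\ell=-\big(F(\rho)+\partial_\xi b(\rho)\big)dt+g(\rho)\cdot dW_t .
\end{equation}
Differentiating in $\xi$, we get
\begin{equation}\label{rho}
d\rho=\partial_\xi\big(F(\rho)+\partial_\xi b(\rho)\big)dt-g'(\rho)\rho_\xi\cdot dW_t .
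\end{equation}

{\sc Step 2: a deterministic bound.} We claim that for every compact interval $I\subset\R$ there is a constant $C$ such that, almost surely,
\begin{equation}\label{H1}
\int_I\rho_\xi(t,\xi)^2\,d\xi\le C\qquad\text{for all }t\ge0 .
\end{equation}
Let $A$ be a primitive of $a$. Put $h=A(\rho)$ and $w=h_\xi=a(\rho)\rho_\xi$. Put also $v=g'(\rho)$ and $\dot v=g''(\rho)/a(\rho)$, so that $v_\xi=\dot v\,w$. The fields $h$, $v$, $\dot v$, $a$, $1/a$ and $F'$ are bounded. Since $b'=\frac12|g'|^2-a$, It\^o's formula and \eqref{rho} give
\[
dh=\Big(\tfrac12(|v|^2w)_\xi-a\,w_\xi+F'w\Big)dt-w\,v\cdot dW_t .
\]
Let $0\le\zeta\le1$ be smooth, compactly supported and equal to $1$ on $I$. Define
\[
\cE=\int\zeta^4w^2,\qquad \cQ=\int\zeta^4w^4,\qquad \cG=\int\zeta^4|\dot v|^2w^4\le C\cQ ,
\]
and write $d\cE=\bb\,dt+\mm\cdot dW_t$. Then
\[
\bb=-\int(\zeta^4w)_\xi\Big((|v|^2w)_\xi-2a\,w_\xi+2F'w\Big)+\int\zeta^4|(vw)_\xi|^2 .
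\]
We have the pointwise identity $|(vw)_\xi|^2-w_\xi\,(|v|^2w)_\xi=|\dot v|^2w^4$. With H\"older's inequality on the support of $\zeta$, it gives
\begin{align*}
\bb&\ge\cG+2\int\zeta^4a\,w_\xi^2-C\int\zeta^3\big(|w||w_\xi|+w^2+|w|^3\big)\\
&\ge\cG+2\int\zeta^4a\,w_\xi^2-C\big(\|\zeta^2w_\xi\|_2\,\cQ^{1/4}+\cQ^{1/2}+\cQ^{3/4}\big).
\end{align*}
Since $h$ is bounded,
\[
\cQ=-\int h\,(\zeta^4w^3)_\xi\le C\cQ^{1/2}\|\zeta^2w_\xi\|_2+C\cQ^{3/4},
\]
and so $\cQ\le C\|\zeta^2w_\xi\|_2^2+C$. By Young's inequality there is $c_0>0$ such that
\begin{equation}\label{bb}
\bb\ge\cG+2c_0\cQ-C .
\end{equation}
On the other hand, an integration by parts gives
\[
\mm=-2\int\zeta^4w\,(vw)_\xi=\int(\zeta^4)_\xi\,v\,w^2-\int\zeta^4\,\dot v\,w^3 .
\]
By the Cauchy--Schwarz inequality $|\mm|\le\cE^{1/2}(\cG^{1/2}+C\cQ^{1/4})$. Hence
\begin{equation}\label{mm}
|\mm|^2\le\cE\,(\cG+c_0\cQ+C).
\end{equation}

Now consider $\Theta=1/(1+\cE)\in(0,1]$. Its drift is $-\Theta^2\bb+\Theta^3|\mm|^2$. By \eqref{bb}, \eqref{mm} and $\Theta\cE\le1$, this is at most $-\Theta^2(c_0\cQ-C)$. We have $\cE^2\le C\cQ$ and $\Theta^2\cE^2=(1-\Theta)^2\ge1-2\Theta$. So the drift of $\Theta$ is at most $-c_1+C_1\Theta$, for some constants $c_1,C_1>0$.

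It follows that $e^{-C_1t}(\Theta_t-c_1/C_1)$ is a bounded local supermartingale, hence a supermartingale. It tends to $0$ as $t\to\infty$, so it is nonnegative. Thus $\Theta_t\ge c_1/C_1$ for all $t$, which proves \eqref{H1}.

\smallskip
{\sc Step 3: the flux is affine.} Fix $s\ge0$, a vector $e\in\R^n$, and a nonnegative $\theta\in C_c^\infty(\R\times(0,\infty))$. Let $\theta_2$ be the derivative of $\theta$ in its second variable. For $z\in\R^n$ and $t\ge s$, define
\[
\Phi(\xi,\rho,z)=\int_0^\rho\theta_2\big(\xi+g'(p)\cdot(e-z),\,p\big)\,dp,\qquad
N_t=\int\Phi\big(\xi,\rho(t,\xi),W_t-W_s\big)\,d\xi .
\]
By \eqref{rho}, the integrand of $N_t$ has diffusion coefficient
\[
\nabla_z\Phi-\Phi_\rho\,g'(\rho)\rho_\xi=-\partial_\xi\int_0^{\rho(t,\xi)}g'(p)\,\theta_2\big(\xi+g'(p)\cdot(e-z),p\big)\,dp,\qquad z=W_t-W_s .
\]
Its integral in $\xi$ vanishes, so $N$ has no martingale part.

As long as $|W-W_s|\le|e|+1$, the integrand is supported in a fixed compact interval $I$. After one integration by parts in the term coming from the drift of \eqref{rho}, the drift of $N$ is bounded by $C\int_I(1+\rho_\xi^2)$. By \eqref{H1}, $|N_t-N_s|\le C(t-s)$ during that time. Also $\Phi(\xi,\rho,e)=\theta(\xi,\rho)\ge0$, so that $N_t\ge-C|W_t-W_s-e|$. Hence $N_s\ge-C(t-s)$ on the event
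\[
\Big\{\sup_{[s,t]}|W-W_s|\le|e|+1,\quad |W_t-W_s-e|\le t-s\Big\}.
\]
This event has positive probability and is independent of $\F_s$, while $N_s$ is $\F_s$-measurable. So the inequality holds almost surely. Letting $t\downarrow s$, we get $N_s\ge0$ almost surely.

Put $\tilde\theta(\xi,p)=\theta(\xi+g'(p)\cdot e,p)$. The integrand defining $\Phi(\xi,\rho,0)$ is $\tilde\theta_p-(e\cdot g''(p))\,\tilde\theta_\xi$. Integrating by parts, we find
\[
N_s=\int\tilde\theta(\xi,\rho)\,\big(1+e\cdot g''(\rho)\,\rho_\xi\big)\,d\xi,\qquad\rho=\rho(s,\xi).
\]
The function $\tilde\theta$ is an arbitrary nonnegative test function. Take $\tilde\theta(\xi,p)=\varphi(\xi)\psi(p)$ with $\psi=1$ on $[1/K,K]$, and let $\varphi$, $e$ and $s$ run through countable dense sets. By continuity, almost surely,
\[
1+e\cdot\partial_\xi\big[g'(\rho(s,\xi))\big]\ge0\qquad\text{for all }s,\ \xi\text{ and }e .
\]
This forces $\partial_\xi[g'(\rho)]\equiv0$. So $g'$ is constant on the range of $\rho(t,\cdot)$, which is an interval. Write $g(\rho)=\phi_t-\delta_t+\delta_t\rho$ there. Then (i) follows from \eqref{scale}.

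Under the hypothesis of (ii), this interval is a single point for every $t$. So $\rho_\xi\equiv0$, and by \eqref{rho} the value $\rho=\rho_0$ is constant in time. Equation \eqref{ell} then gives \eqref{power}, and also shows that \eqref{power} is a solution.
\end{proof}

\section{Examples and Further Topics}\label{s5}

\paragraph{Benchmark and market view.} For $\gamma=\phi_tU-\delta_t\,xU_x$, the rule is $G=(\phi_t-\delta_t)y-\delta_t\,xq$. Its defect is
\[
D=\frac{y^2}{q^2}\,\big|(\eta_t+\phi_t-\delta_t)^\cR\big|^2+x^2|\delta_t^\perp|^2 .
\]
So this rule is locally solvable only if the benchmark is traded and the Merton part of the portfolio vanishes. In that case it has the form \eqref{EKMform}, with linear SDEs. Theorem \ref{thin} applies to all other cases. These include untraded benchmarks, for which the reduction to the heat equation in \cite{MZ10} does not apply.

\paragraph{A rule that is solvable only locally.} Take $n=1$, $\cR=\R$, $r=\eta=0$, and a nonconstant smooth policy $\sigma=\sigma(y)$. Then \eqref{SPDE} is the conservation law $dV+\sigma(V)V_x\circ dW_t=0$. Its characteristics are $X_t(z)=z+\sigma(u_x(z))W_t$ and $Y_t(z)=u_x(z)$. Every $u\in\cU$ has local solutions, but the characteristics cross with positive probability unless $\sigma(u_x)$ is constant. So the classes in parts (i) and (ii) of Theorem \ref{main} are different.

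\paragraph{Dependence on the utility level.} We have not let $G$ depend on $U$ itself, because adding a constant to $u$ does not change preferences. Section \ref{s2} does not need this restriction. One adds $|U|\le N$ to \eqref{h1}, and takes the supremum in \eqref{h2} over this variable as well. Differentiating the extra argument produces the factor $V$, so \eqref{eqw} is unchanged, and so is Lemma \ref{defect}. Hence Theorem \ref{thin} and the necessity in Theorem \ref{main}(i) hold for all smooth rules in $(x,U,U_x,U_{xx})$.

\paragraph{Conclusion.} Among feedback volatilities, the representation by two SDEs is the only way to solve the utility SPDE globally for all initial utilities, and its price is that preferences do not affect the portfolio. A rule that responds to risk aversion serves only a meagre set of the utilities for which it does so. In the scale invariant setting of Theorem \ref{merton}, such a rule can go beyond power utilities only where it has the form found by Musiela and Zariphopoulou.

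Our results do not cover rules that involve derivatives of order three or more, or rules that are nonlocal in wealth. Nor do they address solutions less regular than $C^3$, or Theorem \ref{merton} without bounds on risk aversion. By Corollary \ref{nogo}, a specification that accommodates every initial utility and lets it shape the portfolio must be sought outside the class of rules studied here.

\end{document}
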